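\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\les}{\lesssim}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{thmA}{Theorem A}

\title{Derivation of the Vlasov-Hartree System with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

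\begin{document}
\maketitle

\begin{abstract}
We derive the three-dimensional Vlasov-Hartree system from the many-body Schr\"odinger equation for heavy fermions and light bosons coupled by the Coulomb potential. The potential is not cut off and may have either sign. The result holds for large data on every time interval, and it covers Slater determinants whose limiting phase space density is discontinuous. The empirical measure of the fermions converges in Wasserstein distance, at a rate which is optimal in the fermionic scaling, and the bosons condense in the energy norm. The previous derivation required a potential with two bounded derivatives. For repulsive interactions we also show that the velocity distributions of both species converge uniformly in time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The many-body problem}

At zero temperature, a gas of bosons gathers in a single one-particle state, while a gas of fermions spreads over a region of phase space. When the two are mixed, the first can therefore behave like a wave and the second like a classical gas. This paper justifies that picture when the two species interact through the Coulomb potential
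\[
V(x)=\frac{\gamma}{4\pi|x|},\qquad x\in\R^3,\quad \gamma\in\{-1,1\}.
\]

Consider $M$ fermions of mass $1$ at positions $\bx=(x_1,\dots,x_M)$ and $N\ge M$ bosons at positions $y_1,\dots,y_N$. Following C\'ardenas, Miller, and Pavlovi\'c \cite{CMP}, we keep only the interaction between the species, give it strength $1/N$, and take both Planck's constant and the boson mass equal to
\[
\hbar=\frac MN .
\]
After division by $\hbar$, the Schr\"odinger equation reads
\begin{equation}\label{MB}
\I\p_t\Psi=H\Psi,\qquad
H=-\frac\hbar2\sum_{i=1}^M\Delta_{x_i}-\frac12\sum_{j=1}^N\Delta_{y_j}+\frac1M\sum_{i=1}^M\sum_{j=1}^NV(x_i-y_j).
\end{equation}
The scaling suited to the Pauli principle is $\hbar\sim M^{-1/3}$, that is, $N\sim M^{4/3}$. The expected limit is the Vlasov-Hartree system
\begin{equation}\label{VH}
\begin{aligned}
&\p_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0, &&E=-\nabla U,\quad U=V*|\phi|^2,\\
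&\I\p_t\phi=h\phi, &&h=-\tfrac12\Delta+V*\rho,\quad \rho=\textstyle\int f\,dv .
\end{aligned}
\end{equation}

The limit was proved in \cite{CMP} under the assumption $\int(1+|k|^2)|\hat V(k)|\,dk<\infty$, which makes $V$ twice continuously differentiable. The system \eqref{VH} itself has since been studied mainly for the Coulomb potential \cite{Cav,Cav2,HX}. As far as we know, its derivation in that case has remained open.

\subsection{Main results}

Throughout the paper we assume
\begin{equation}\label{data}
0\le f_0\in L^\infty(\R^6)\text{ has compact support},\qquad \phi_0\in H^3(\R^3),\qquad \|f_0\|_{L^1}=\|\phi_0\|_{L^2}=1.
\end{equation}
We write $(f,\phi)$ for the global solution of \eqref{VH} with these data, which exists by \cite{Cav} (see Theorem A below).

\medskip
\textbf{a. The mean-field limit.} To compare the fermions with $f$, we measure their positions and momenta together. Let
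\[
g(x)=(\pi\hbar)^{-3/4}e^{-|x|^2/2\hbar},\qquad G_\bq(\bx)=\prod_{i=1}^M g(x_i-q_i).
\]
For $\zeta=(\zeta_1,\dots,\zeta_M)$ with $\zeta_i=(q_i,\xi_i)\in\R^6$, set
\[
\T\Psi(\zeta,y_1,\dots,y_N)=(2\pi\hbar)^{-3M/2}\int e^{-\I\sum_i\xi_i\cdot x_i/\hbar}\,G_\bq(\bx)\,\Psi\,d\bx .
\]
The Husimi density $m_\Psi(\zeta)=\|\T\Psi(\zeta,\cdot)\|_{L^2}^2$ is a probability density on $\R^{6M}$ when $\|\Psi\|_{L^2}=1$. We write $\mu_\zeta=\frac1M\sum_i\delta_{\zeta_i}$ for the empirical measure and $W_1,W_2$ for the Wasserstein distances.

\begin{defn}\label{def}
Let $\Sigma=\{\Psi\in H^1:|\bx|\Psi\in L^2\}$. A state $\Psi_0\in\Sigma$ is admissible if $\|\Psi_0\|_{L^2}=1$ and $\Psi_0$ is symmetric in $y_1,\dots,y_N$. For such a state let $\Psi(t)=e^{-\I tH}\Psi_0$ and $m(t)=m_{\Psi(t)}$. Write $y=y_1$ and decompose
\[
\Psi=\phi(t,y)\,\Theta+\chi,\qquad \Theta=\int\bar\phi(t,y)\,\Psi\,dy .
\]
The distance from $\Psi(t)$ to $(f(t),\phi(t))$ is $\D=\D_F+\D_B$, where
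\[
\D_F(t)=\int W_2\big(\mu_\zeta,f(t)\big)^2\,m(t,\zeta)\,d\zeta,\qquad
\D_B(t)=\|\chi\|_{L^2}^2+\|\nabla_y\chi\|_{L^2}^2 .
\]
\end{defn}

Thus $\D_B$ measures the fraction of bosons outside the condensate, together with their kinetic energy. Our first result shows that $\D$ stays small.

\begin{thm}[Mean-field limit]\label{main}
Let $\gamma\in\{-1,1\}$ and assume \eqref{data}. There are an absolute constant $\kappa\geq1$ and a constant $C=C(f_0,\phi_0)$ such that, for all $N\ge M\ge1$, all admissible $\Psi_0$ and all $t\ge0$,
\[
\D(t)\le e^{C(1+t)^\kappa}\big(\D(0)+\hbar\big).
\]
\end{thm}

\begin{remark}
The initial state may contain correlations within and between the species. No symmetry in $\bx$ is used, so the heavy particles may obey any statistics.
\end{remark}

\begin{remark}\label{sharp}
The order $\hbar$ is optimal when $\hbar\sim M^{-1/3}$. Indeed, $f(t)\le\|f_0\|_{L^\infty}$, so for a small $c=c(f_0)>0$ any $M$ balls of radius $cM^{-1/6}$ in $\R^6$ carry at most half of the mass of $f(t)$. Hence $\D_F(t)\ge\frac12c^2M^{-1/3}$ for every state.
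\end{remark}

\textbf{b. Uniformity in time.} For repulsive interactions the mixture spreads out linearly in time, and one then observes its velocity distribution. Put $\tau=1+t$ and $\mathsf r_t(x,v)=(x/\tau,v)$. Let $n_1(t)$ and $n_2(t)$ be the probability distributions of $y/\tau$ and of $-\I\nabla_y$ in the state $\Psi(t)$. Let $\bar n_1(t)$ and $\bar n_2(t)$ be their distributions in the state $\phi(t)$. Set
\[
d(t)=\int W_1\big(\mathsf r_{t\#}\mu_\zeta,\mathsf r_{t\#}f(t)\big)\,m(t,\zeta)\,d\zeta+W_1\big(n_1(t),\bar n_1(t)\big)+W_1\big(n_2(t),\bar n_2(t)\big).
\]

\begin{thm}[Uniform convergence]\label{uniform}
Let $\gamma=1$, and assume \eqref{data} and $y\phi_0\in L^2$. Let $\Psi_0$ be admissible, with $\|y\Psi_0\|_{L^2}\le L$ and $\eps:=\D(0)+\hbar\le\frac12$. Then
\[
\sup_{t\ge0}d(t)\le C(f_0,\phi_0,L)\,\big(\ln(1/\eps)\big)^{-1/(2\kappa)} .
\]
\end{thm}

Finally, we specialize to the zero-temperature states considered in \cite{CMP}. Let $m^{(1)}(t)$ be the one-fermion marginal of $m(t)$, and let $\Gamma(t)$ be the one-boson reduced density matrix, normalized to have trace one.

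\begin{cor}\label{slater}
Let $\gamma\in\{-1,1\}$, assume \eqref{data}, and let $\Psi_0\in\Sigma$ be the product of a normalized Slater determinant and $\phi_0^{\otimes N}$. Put
\[
\delta=W_2\big(m^{(1)}(0),f_0\big)^2+M^{-1/3}+\hbar .
\]
Then $\D(0)\le C\delta$. If $\delta\le1$, then for all $t\geq 0$
\[
W_2\big(m^{(1)}(t),f(t)\big)+\operatorname{Tr}\Big|(1-\Delta)^{1/2}\big(\Gamma(t)-|\phi(t)\rangle\langle\phi(t)|\big)(1-\Delta)^{1/2}\Big|
\le e^{C(1+t)^\kappa}\,\delta^{1/2}.
\]
\end{cor}

\begin{remark}
For an example, let $\hbar=1/\ell$ with $\ell$ an integer, and fill the shells $0,\dots,\ell$ of the oscillator $-\hbar^2\Delta+|x|^2$. Then $M=\binom{\ell+3}{3}$ and $N=\ell M$. The Husimi density of shell $n$ is radial, and under it $|\zeta_1|^2/2\hbar$ has the Gamma distribution with parameter $n+3$. Radial transport gives $\delta\le C\hbar$ when $f_0$ is the normalized indicator function of $\{|x|^2+|v|^2\le2\}$.
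\end{remark}

\subsection{Background}

The limit combines a mean-field limit for bosons with a joint mean-field and classical limit for fermions. We recall what is known for each, and then for the mixture.

\medskip
\textbf{Bosons.} The Hartree equation with Coulomb interaction was derived by Erd\H os and Yau \cite{EY}. Rates were obtained in \cite{RS,KP}. We use Pickl's idea \cite{Pic} of following the fraction $\|\chi\|_{L^2}^2$ of particles outside the condensate. In that setting only the potential has to be estimated, and its square is controlled by Hardy's inequality.

\medskip
\textbf{Fermions and the classical limit.} A classical limit brings in the force, which is more singular. For regular potentials, the Vlasov equation was derived from many fermions in \cite{NS}, and the Hartree-Fock equation was derived with rates in \cite{BPS}. Golse and Paul \cite{GP17} adapted Dobrushin's transport estimate \cite{Dob} to the joint limit for Lipschitz forces. The results for singular potentials that we know of need a milder singularity than Coulomb \cite{CLS}, a cutoff \cite{CLL}, an assumption on the effective solution \cite{PRSS}, or a monokinetic limit \cite{GP22}. The last of these rests on the modulated energy of Serfaty \cite{Ser}, a method which goes back to Brenier \cite{Bre}.

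\medskip
\textbf{Mixtures.} For regular potentials, Jin, Sparber, and Zhou \cite{JSZ} obtained a system of the form \eqref{VH} from two coupled one-particle equations. The work \cite{CMP} is the closest to ours. It starts from a Slater determinant satisfying semiclassical commutator bounds, compares \eqref{MB} with an intermediate Hartree system, and then lets $\hbar\to0$ in that system. We need neither the regularity of $V$ nor the commutator bounds. On the other hand, \cite{CMP} controls the fermions in trace norm relative to the intermediate system, and we do not obtain such a bound.

For the Coulomb system \eqref{VH}, Cavanagh \cite{Cav} proved global well-posedness for large data and time decay in the repulsive case. We use both results. Modified scattering is studied in \cite{HX,Cav2}.

\subsection{Key contributions and ideas of the proof}

\textbf{The transport distance as an observable.} The method of \cite{GP17} propagates a coupling between a quantum state and a classical density. For a pure state the only such coupling is the product, so the method does not apply directly to a Slater determinant. We instead regard $W_2(\mu_\zeta,f(t))^2$ as a function of $\zeta\in\R^{6M}$ and quantize it. Averaging it with a barycentric transport cost in the sense of \cite{GRST} makes its gradient Lipschitz, much as in Lasry-Lions regularization \cite{LL}. This keeps the quantum corrections at order $\hbar$.

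\medskip
\textbf{The singular force.} The force on a fermion has size $|x_i-y|^{-2}$, which is not locally square integrable. It is controlled as a quadratic form by the kinetic energy of the boson, but only when it multiplies a bounded quantity. The momentum of the fermion is unbounded. We use conservation of the many-body energy to remove this term. Afterwards the singular force only multiplies velocities from the support of $f$.

\medskip
\textbf{Ideas of the proof.} We estimate the modulated energy
\[
\mathcal F=\text{transport cost of the fermions}+\text{relative energy of the bosons}.
\]
The terms in $\frac{d}{dt}\mathcal F$ that are linear in the error cancel. The main quadratic term compares the Coulomb potentials of two currents, one carried by $M$ points and the other by $f$. Lemma \ref{transport} bounds their difference in $L^2$ by the transport distance. It resembles Loeper's estimate \cite{Loe}, but it requires a bound on only one of the two measures, so the other may consist of point charges.

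For Theorem \ref{uniform}, a virial identity shows that the velocity distributions change by at most $CT^{-1/2}$ after time $T$, uniformly in $M$ and $N$. Theorem \ref{main} covers the times before $T$.

\subsection{Future questions}

\textbf{Other interactions.} We do not include a Coulomb force between the fermions. Our argument uses the Schr\"odinger energy of the bosons to control the force, and such a force would have no comparable control.

\medskip
\textbf{Rougher data and sharper rates.} It would be interesting to replace $H^3$ by the energy space in \eqref{data}. We also do not know whether $\D_B$ alone is smaller than $\hbar$, or whether the logarithm in Theorem \ref{uniform} can be replaced by a power.

\subsection{Notation and preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm in all variables present. Inner products are antilinear in the first entry, and they include a dot product when the entries are vectors. We put $\ang{A}=\ang{\Psi(t),A\Psi(t)}$, $p_i=-\I\hbar\nabla_{x_i}$, $\mu_\bx=\frac1M\sum_i\delta_{x_i}$ and $J=\int vf\,dv$. A point in the phase space of $f$ is $w=(x,v)$. With $\hat u(k)=\int e^{-\I k\cdot x}u\,dx$, we have $\hat V(k)=\gamma|k|^{-2}$. Hardy's inequality is used in the form $\||y-x|^{-1}u\|\le2\|\nabla u\|$.

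For a function $a(\zeta)$ we set $\Op(a)=\T^*a\T$. This operator acts only on $\bx$, and $\ang{\Op(a)}=\int am\,d\zeta$.

Constants never depend on $M$ or $N$ unless we say so. In Sections 2 and 3 we work on a time interval $[0,T]$. There $A\les B$ and $A=O(B)$ mean $|A|\le C(1+T)^\kappa B$, where $C=C(f_0,\phi_0)$ and the absolute exponent $\kappa$ may change from line to line.

\section{Basic estimates and conservation laws}

\subsection{Functional inequalities}

We begin with the transport estimate. It uses the identity
\begin{equation}\label{riesz}
\int\frac{dy}{|y-x|^2|y-x'|^2}=\frac{\pi^3}{|x-x'|}.
\end{equation}

\begin{lem}\label{transport}
Let $\mu,\rho$ be probability measures on $\R^3$, and suppose that $\Lambda_\rho:=\sup_x\int|x-x'|^{-1}d\rho(x')$ is finite.

(i) For every coupling $\sigma$ of $\mu$ and $\rho$,
\[
\int\Big(\int|V(x-y)-V(x'-y)|\,d\sigma(x,x')\Big)^2dy\le\Lambda_\rho\int|x-x'|^2d\sigma .
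\]
In particular, $\|V*(\mu-\rho)\|^2\le\Lambda_\rho W_2(\mu,\rho)^2$.

(ii) For every $r>0$,
\[
\iint\frac{d\mu(x)\,d\mu(\tilde x)}{|x-\tilde x|+r}\le\Lambda_\rho\Big(1+\frac{2W_2(\mu,\rho)}{r}\Big).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{diffV}
|V(x-y)-V(x'-y)|\le\frac{|x-x'|}{4\pi|y-x||y-x'|}.
\end{equation}
By Cauchy-Schwarz, the square in (i) is at most
\[
\frac1{16\pi^2}\int\frac{|x-x'|^2}{|y-x|^2}\,d\sigma(x,x')\int\frac{d\rho(x'')}{|y-x''|^2}.
\]
Integrating in $y$ with \eqref{riesz} gives (i). For (ii), the triangle inequality yields
\[
\frac1{|x-\tilde x|+r}\le\frac1{|x'-\tilde x'|}\Big(1+\frac{|x-x'|+|\tilde x-\tilde x'|}{r}\Big).
\]
Integrate this against $d\sigma(x,x')\,d\sigma(\tilde x,\tilde x')$ with $\sigma$ optimal.
\end{proof}

The next lemma collects standard properties of $\T$.

\begin{lem}\label{husimi}
The map $\T$ is an isometry, $\Op(q_i)=x_i$ and $\Op(\xi_i)=p_i$. Let $\Psi\in\Sigma$ with $\|\Psi\|=1$.

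(i) The $\bq$-marginal of $m_\Psi$ is the distribution of $\bx$ in the state $\Psi$ convolved with $G_0^2$. The $\xi$-marginal is the distribution of $(p_1,\dots,p_M)$ convolved with $G_0^2$. In particular,
\[
\int|\zeta_i|^2m_\Psi\,d\zeta=\|x_i\Psi\|^2+\|p_i\Psi\|^2+3\hbar .
\]

(ii) For every Lipschitz map $F$ on $\R^3$,
\[
\|\T(F(x_i)\Psi)-F(q_i)\T\Psi\|^2\le\tfrac32\hbar\Lip(F)^2,\qquad \|\T(p_i\Psi)-\xi_i\T\Psi\|^2=\tfrac32\hbar .
\]
\end{lem}

\begin{proof}
For fixed $\bq$, the function $\T\Psi$ is the unitary semiclassical Fourier transform of $G_\bq\Psi$. All the claims follow from Plancherel's theorem, together with $\int g^2=1$, $\int xg^2=0$, $\int|x|^2g^2=\frac32\hbar$ and $\hbar\nabla g=-xg$. For the $\xi$-marginal one also uses that $g$ is its own semiclassical Fourier transform.
\end{proof}

We now estimate commutators with $A=\Op(a)$. Suppose that $a$ is real, that $\nabla a$ is bounded and $2$-Lipschitz on $\R^{6M}$, and that $|\nabla_{\xi_i}a|\le R$ for every $i$. Then $A$ maps $\Sigma$ into $L^2$ and is symmetric. Put $A_i=\Op(\nabla_{\xi_i}a)$. For a real multiplication operator $F$, define the Hermitian form
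\[
\K^F(\Psi',\Psi)=\frac\I\hbar\big(\ang{F\Psi',A\Psi}-\ang{A\Psi',F\Psi}\big).
\]
We write $\K_i^U$ when $F=U(x_i)$, and $\K_i^V$ when $F=V(x_i-y)$.

\begin{lem}\label{comm}
Let $\Psi,\chi\in\Sigma$.

(i) If $U$ is real and $(1+|k|^2)\hat U\in L^1$, then
\begin{align*}
|\K_i^U(\Psi,\Psi)|&\le R\,\||k|\hat U\|_{L^1}\|\Psi\|^2,\\
\big|\K_i^U(\Psi,\Psi)+\ang{A_i\Psi,\nabla U(x_i)\Psi}\big|&\le\hbar\,\||k|^2\hat U\|_{L^1}\|\Psi\|^2 .
\end{align*}

(ii) We have $|\K_i^V(\chi,\chi)|\le CR\|\nabla_y\chi\|^2$.

(iii) If $\phi\in H^3(\R^3)$ and $\Theta\in\Sigma$ is a function of the variables other than $y$, then
\[
\Big|\K_i^V(\chi,\phi\Theta)+\int\big\langle\nabla_y(\bar\phi\chi),A_iV(x_i-y)\Theta\big\rangle\,dy\Big|
\le C(R\hbar)^{1/2}\|\hat\phi\|_{L^1}\|\nabla_y\chi\|\,\|\Theta\| .
\]
The inner product under the integral is taken in the variables other than $y$.
\end{lem}

\begin{proof}
Let $\mathsf S_k$ be the shift $\xi_i\mapsto\xi_i-\hbar k$, so that $\T e^{\I k\cdot x_i}=\mathsf S_k\T$. Then
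\begin{equation}\label{planewave}
\frac\I\hbar[e^{\I k\cdot x_i},A]=\T^*s_k\mathsf S_k\T=-\I k\cdot A_i\,e^{\I k\cdot x_i}+\T^*r_k\mathsf S_k\T,
\end{equation}
where $s_k=\frac\I\hbar(\mathsf S_ka-a)$ and $r_k=s_k+\I k\cdot\nabla_{\xi_i}a$. By Taylor's formula,
\[
|s_k|\le R|k|,\qquad |r_k|\le\min(2R|k|,\hbar|k|^2).
\]
Integrating \eqref{planewave} against $(2\pi)^{-3}\hat U(k)$ proves (i).

For (ii) and (iii), first replace $V$ by $V_\epsilon=e^{\epsilon\Delta}V$, and integrate \eqref{planewave} against $(2\pi)^{-3}\hat V_\epsilon(k)e^{-\I k\cdot y}$. Let $n(\eta)$ be the $L^2$ norm, in the remaining variables, of the unitary Fourier transform of $\chi$ in $y$. The factor $e^{-\I k\cdot y}$ shifts $\eta$ by $k$. Hence the left side of (ii) is at most
\[
CR\iint\frac{n(\eta)\,n(\eta+k)}{|k|}\,d\eta\,dk\le CR\int|\eta|^2n(\eta)^2d\eta=CR\|\nabla_y\chi\|^2 .
\]
The inequality here is Hardy's, because $|k|^{-1}$ is a multiple of the Fourier transform of $|y|^{-2}$.

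In (iii), the first term on the right of \eqref{planewave} gives, after an integration by parts in $y$,
\[
\big\langle A_i\chi,\nabla_y[V_\epsilon(x_i-y)]\,\phi\Theta\big\rangle=-\int\big\langle\nabla_y(\bar\phi\chi),A_iV_\epsilon(x_i-y)\Theta\big\rangle\,dy .
\]
The second term contributes at most
\[
C\|\Theta\|\int|\hat\phi(\eta)|\int\min\Big(\frac R{|k|},\hbar\Big)\,n(\eta-k)\,dk\,d\eta .
\]
By Cauchy-Schwarz and the rearrangement inequality, the inner integral is at most
\[
\|\nabla_y\chi\|\Big(\int\min\Big(\frac R{|k|},\hbar\Big)^2\frac{dk}{|k|^2}\Big)^{1/2}=(8\pi R\hbar)^{1/2}\|\nabla_y\chi\| .
\]

Finally let $\epsilon\to0$. The forms converge by Hardy's inequality, since $|V_\epsilon|\le|V|$ and $V_\epsilon\to V$ pointwise. The integral in (iii) converges because $V_\epsilon-V\to0$ in $L^2(\R^3)$ and $\nabla_y(\bar\phi\chi)\in L^2$. It is well defined because $V\in L^2+L^\infty$ and $\nabla_y(\bar\phi\chi)$ is also integrable in $y$ with values in $L^2$.
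\end{proof}

\subsection{Conservation laws and a priori estimates}

By Kato's theorem, $H$ is self-adjoint on $H^2$, with form domain $H^1$. Its flow preserves admissible states and is continuous on $\Sigma$, and
\begin{equation}\label{variance}
\frac d{dt}\frac12\|x_i\Psi\|^2=\Real\ang{p_i\Psi,x_i\Psi}.
\end{equation}
Since $N\hbar=M$ and $\Psi$ is symmetric in the bosons, the conserved energy per boson is
\begin{equation}\label{energy}
\mathcal E:=\frac{\ang{H}}N=\frac1{2M}\sum_i\|p_i\Psi\|^2+\frac12\|\nabla_y\Psi\|^2+\big\langle V*\mu_\bx(y)\big\rangle .
\end{equation}

For the limiting system we use the following result.

\begin{thmA}[{\cite[Theorem 1, Propositions 1 and 5]{Cav}}]
Let $f_0\ge0$ be bounded and compactly supported, and let $\phi_0\in H^s$ with $3/2<s<2$. Then \eqref{VH} has a unique global solution such that $\phi\in C([0,\infty);H^s)$ solves its equation in the mild sense, $f(t)$ is compactly supported, and $f(t)=f_0\circ\Phi_t^{-1}$. Here $\Phi_t$ is the measure-preserving flow of the Lipschitz field
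\[
\mathcal V(t,w)=(v,E(t,x)).
\]
The masses and the energy are conserved, and $\sup_t\|\nabla\phi(t)\|<\infty$. If $\gamma=1$ and $y\phi_0\in L^2$, then also
\[
\iint|x-tv|^2f\,dx\,dv+\|(y+\I t\nabla)\phi\|^2\le C(1+t).
\]
\end{thmA}

We need one more step of regularity for $\phi$. It holds although $f$ may be discontinuous. Write $\dot h=\p_t(V*\rho)=-\operatorname{div}(V*J)$ and $\psi=h\phi$.

\begin{prop}\label{reg}
Assume \eqref{data}. Then $\phi\in C_tH^3\cap C^1_tH^1$, and $\psi\in C_tH^1\cap C^1_tH^{-1}$ satisfies
\begin{equation}\label{psieq}
\I\p_t\psi=h\psi+\I\dot h\phi .
\end{equation}
On $[0,T]$ the velocities in the support of $f$ are bounded by some $R\les1$, and
\[
\Lambda_\rho+\|\dot h\|_{L^\infty}+\|\phi\|_{H^3}+\|\psi\|_{H^1}+\|(1+|k|^2)\hat U\|_{L^1}+\|\p_tU\|_{L^\infty}\les1 .
\]
In particular, $\|\hat\phi\|_{L^1}+\|\phi\|_{W^{1,\infty}}+\|U\|_{L^\infty}+\Lip(\mathcal V)\les1$.
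\end{prop}

\begin{proof}
Hardy's inequality gives $\|E\|_{L^\infty}\le C\|\nabla\phi\|^2\le C$. We may therefore take $R=C(1+T)$, and then $\rho$ and $J$ are $O(1)$ in $L^1\cap L^\infty$. They are also continuous in time with values in $L^p$ for $p<\infty$. By the Calder\'on-Zygmund inequality,
\[
\Lambda_\rho+\|V*\rho\|_{W^{1,\infty}}+\|\dot h\|_{L^\infty}+\|\nabla\dot h\|_{L^3}\les1 .
\]
Thus $V*\rho$ and $\dot h$ are bounded multipliers on $H^1$, and they depend continuously on time.

Let $\tilde\psi\in C_tH^1$ solve the linear equation \eqref{psieq} with $\tilde\psi(0)=h(0)\phi_0\in H^1$. Put $\tilde\phi=\phi_0-\I\int_0^t\tilde\psi\,ds$ and $u=\tilde\phi-\phi$. Then $\p_t(\tilde\psi-h\tilde\phi)=-\dot hu$, so
\[
\I\p_tu=hu-\int_0^t\dot hu\,ds,\qquad u(0)=0 .
\]
Gronwall's inequality in $L^2$ gives $u=0$. Hence $\tilde\psi=\I\p_t\phi=\psi$. Since $V*\rho$ is real, the energy estimates for \eqref{psieq} read
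\[
\frac d{dt}\|\psi\|\le\|\dot h\|_{L^\infty},\qquad
\frac d{dt}\|\nabla\psi\|\le\|\nabla V*\rho\|_{L^\infty}\|\psi\|+\|\dot h\phi\|_{H^1}.
\]
So $\|\psi\|_{H^1}\les1$, and $\Delta\phi=2(V*\rho)\phi-2\psi$ gives the $H^3$ bound. Finally,
\[
\|(1+|k|^2)\hat U\|_{L^1}\le C(1+\|\hat\phi\|_{L^1}^2),\qquad \|\p_tU\|_{L^\infty}\le C\|\nabla\phi\|\,\|\psi\|. \qedhere
\]
\end{proof}

\section{The mean-field limit}

\subsection{The transport cost}

A partition is an $M$-tuple of functions $f_i^0\ge0$ with $\sum_if_i^0=f_0$ and $\int f_i^0=1/M$. Partitions form a convex set which is weak-$*$ compact in $L^\infty$. Given a partition, put
\[
f_i=f_i^0\circ\Phi_t^{-1},\qquad b_i=(\bar q_i,\bar\xi_i)=M\int wf_i\,dw .
\]
We define
\begin{equation}\label{cost}
\mathcal C(t,\zeta)=\min_{\text{partitions}}\Big\{\frac14\sum_i\int|\zeta_i-w|^2f_i\,dw+\frac1{4M}\sum_i|\zeta_i-b_i|^2\Big\}.
\end{equation}

\begin{lem}\label{costlem}
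The vector $b=b(t,\zeta)$ is the same for all minimizers in \eqref{cost}. It satisfies $|\bar\xi_i|\le R$, and the following hold.

(i) $\frac14W_2(\mu_\zeta,f)^2\le\mathcal C\le\frac12W_2(\mu_\zeta,f)^2$ and $\frac1M\sum_i|\zeta_i-b_i|^2\le2\mathcal C$.

(ii) There is a function $a(t,\zeta)$ such that
\[
\mathcal C=\frac{|\zeta|^2}{2M}+\frac14\int|w|^2f\,dw-\frac aM,\qquad \nabla_\zeta a=b,
\]
and $b$ is $2$-Lipschitz in $\zeta$.

(iii) The function $\mathcal C$ is Lipschitz on $[0,T]$, with a constant at most $C_{M,T}(1+|\zeta|)$. Wherever it is differentiable in $t$,
\[
\p_t\mathcal C+\frac1M\sum_i(\zeta_i-b_i)\cdot\mathcal V(t,\zeta_i)\le4\Lip(\mathcal V)\,\mathcal C .
\]

(iv) We have
\[
\int\Big|\frac1M\sum_i\bar\xi_iV(q_i-y)-V*J(y)\Big|^2dy\le4R^2\Lambda_\rho\,\mathcal C .
\]
\end{lem}

\begin{proof}
The couplings of $\mu_\zeta$ and $f$ are exactly the measures $\sum_i\delta_{\zeta_i}\otimes f_i$. By Jensen's inequality, the second term in \eqref{cost} is at most the first. This proves (i).

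Let $K_t\subset\R^{6M}$ be the compact convex set of vectors $b$ arising from partitions. Expanding the squares gives the formula in (ii), with
\[
a=\max_{b\in K_t}\Big(\zeta\cdot b-\frac14|b|^2\Big).
\]
The maximizer is the projection of $2\zeta$ onto $K_t$. It is therefore unique and $2$-Lipschitz in $\zeta$, and it equals $\nabla_\zeta a$.

For a fixed partition, the expression in \eqref{cost} is $C^1$ in time, with derivative
\[
-\frac12\sum_i\int\big[(\zeta_i-w)+(\zeta_i-b_i)\big]\cdot\mathcal V(t,w)\,f_i\,dw .
\]
This gives the Lipschitz bound. Where $\p_t\mathcal C$ exists, it equals this derivative at any minimizer. Since $\int(\zeta_i-w)f_i\,dw=(\zeta_i-b_i)/M$, the left side of (iii) equals
\[
\frac12\sum_i\int\big[(\zeta_i-w)+(\zeta_i-b_i)\big]\cdot\big(\mathcal V(t,\zeta_i)-\mathcal V(t,w)\big)f_i\,dw .
\]
This is at most $\Lip(\mathcal V)\sum_i\int|\zeta_i-w|^2f_i\,dw\le4\Lip(\mathcal V)\,\mathcal C$.

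For (iv), take a minimizer. The function inside the absolute value is
\[
\sum_i\iint v\,\big(V(q_i-y)-V(x-y)\big)f_i\,dx\,dv .
\]
Use $|v|\le R$ and Lemma \ref{transport}(i).
\end{proof}

From now on $A=\Op(a)$ for this function $a$. Lemma \ref{comm} applies to it, with $A_i=\Op(\bar\xi_i)$.

\subsection{The modulated energy}

Define the error in the potential felt by a boson, and its average over the condensate, by
\[
Z(\bx,y)=V*(\mu_\bx-\rho)(y),\qquad \omega(\bx)=\int Z|\phi|^2dy=\frac1M\sum_iU(x_i)-\int U\rho\,dx .
\]
By Lemma \ref{husimi}(i) and the triangle inequality for $W_2$,
\begin{equation}\label{positions}
\big\langle W_2(\mu_\bx,\rho)^2\big\rangle\le2\D_F+3\hbar .
\end{equation}
We have $|\Theta|^2\le\int|\Psi|^2dy$ pointwise, and likewise $m_\Theta\le m$. Lemma \ref{transport}(i) and Hardy's inequality therefore give
\begin{equation}\label{Zbounds}
\big\|\,\|Z\|_{L^2_y}\Theta\big\|^2\les\D_F+\hbar,\qquad
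\|Z\chi\|+\|(V*\mu_\bx)\chi\|\le C\|\nabla_y\chi\| .
\end{equation}
The modulated energy is
\[
\mathcal F(t)=\int\mathcal C\,m\,d\zeta+\ang{\chi,h\chi}+\ang{Z-\omega},
\]
where $h$ acts on $y$. Adding a multiple of $\|\chi\|^2$ makes it coercive, for either sign of $\gamma$.

\begin{prop}\label{coercive}
There is a constant $1\le\Lambda\les1$ such that $\mathcal G=\mathcal F+(\Lambda+1)\|\chi\|^2+\hbar$ satisfies
\[
\tfrac18(\D+\hbar)\le\mathcal G\les\D+\hbar\qquad\text{on }[0,T].
\]
\end{prop}

\begin{proof}
Inserting $\Psi=\phi\Theta+\chi$, we find
\[
\ang{\chi,h\chi}+\ang{Z-\omega}=\frac12\|\nabla_y\chi\|^2+\ang{\chi,(V*\mu_\bx-\omega)\chi}+2\Real\ang{\chi,Z\phi\Theta}.
\]
By \eqref{Zbounds} and $|\omega|\le2\|U\|_{L^\infty}$, the last two terms are
\[
O\Big(\|\chi\|\big(\|\nabla_y\chi\|+\|\chi\|+(\D_F+\hbar)^{1/2}\big)\Big).
\]
By Young's inequality, their sum is bounded in absolute value by
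\[
\tfrac14\|\nabla_y\chi\|^2+\tfrac18(\D_F+\hbar)+\Lambda\|\chi\|^2
\]
for a suitable $\Lambda$. Lemma \ref{costlem}(i) gives $\frac14\D_F\le\int\mathcal Cm\,d\zeta\le\frac12\D_F$, and the claim follows.
\end{proof}

\subsection{The Gronwall estimate}

\begin{prop}\label{gronwall}
Suppose that $\Psi_0$ is admissible and belongs to $H^2$. Then $\mathcal F$ and $\|\chi\|^2$ are Lipschitz on $[0,T]$, and for almost every $t$
\[
\frac d{dt}\mathcal F\le O(\D+\hbar),\qquad \frac d{dt}\|\chi\|^2=O(\D+\hbar).
\]
\end{prop}

\begin{proof}
Here $\Psi\in C_t(H^2\cap\Sigma)\cap C^1_tL^2$. Put $e=\ang{\phi,\psi}$, which is real, and let
\[
B=|\phi\rangle\langle\psi|+|\psi\rangle\langle\phi|-e\,|\phi\rangle\langle\phi|
\]
act on $y$. Then $\ang{\chi,h\chi}=\ang{h-B}$. Since $h+Z=-\frac12\Delta_y+V*\mu_\bx$, we obtain from \eqref{energy}, Lemma \ref{husimi}(i) and Lemma \ref{costlem}(ii) that
\begin{equation}\label{Fformula}
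\mathcal F=\mathcal E+\frac32\hbar+\frac1{2M}\sum_i\|x_i\Psi\|^2+\frac14\int|w|^2f\,dw-\frac{\ang{A}}M-\ang{B+\omega}.
\end{equation}
Both kinetic energies have been absorbed into the constant $\mathcal E$. We differentiate the remaining terms.

\medskip
\textbf{a. The bosonic terms.} Write $H=h+Z+H'$, where $H'$ does not involve $y$, and put $\Theta'=\int\bar\psi\,\Psi\,dy$. By \eqref{VH} and \eqref{psieq},
\[
\I\p_t\Theta=H'\Theta+\int\bar\phi Z\Psi\,dy,\qquad
\I\p_t\Theta'=H'\Theta'+\int\bar\psi Z\Psi\,dy+\I\int\dot h\bar\phi\,\Psi\,dy .
\]
Since $\|\chi\|^2=1-\|\Theta\|^2$, the first equation and \eqref{Zbounds} give
\[
\frac d{dt}\|\chi\|^2=-2\Imag\ang{Z\phi\Theta,\chi}=O(\D+\hbar).
\]
This is the second claim.

Next, $\ang{B}=2\Real\ang{\Theta,\Theta'}-e\|\Theta\|^2$ and $\dot e=\ang{\phi,\dot h\phi}$. When we differentiate, the terms containing $H'$ cancel, and
\[
\frac d{dt}\ang{B}=\dot e\,\|\Theta\|^2+2\Real\ang{\chi,\dot h\phi\Theta}-2\Imag\ang{Z\Psi,B\Psi}.
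\]
Also, $\int U\p_t\rho\,dx=\dot e$, so
\[
\frac d{dt}\ang{\omega}=\ang{\tilde\omega}-\dot e-\frac1M\sum_i\Real\ang{E(x_i)\Psi,p_i\Psi},
\]
where
\[
\tilde\omega(\bx)=\int\p_tU\,d(\mu_\bx-\rho)=2\Imag\int Z\bar\phi\psi\,dy .
\]
We have $B\Psi=\psi\Theta+\phi\Theta''$ with $\Theta''=\int\bar\psi\chi\,dy$, and $\|\Theta''\|\les\|\chi\|$. Therefore
\[
\ang{Z\Psi,B\Psi}=\ang{Z\phi\Theta,\psi\Theta}+\ang{Z\phi\Theta,\phi\Theta''}+\ang{Z\chi,\psi\Theta}+\ang{Z\chi,\phi\Theta''}.
\]
The second and fourth terms are $O(\D+\hbar)$ by \eqref{Zbounds}. So is the third, because
\[
\int|Z\chi\psi|\,dy\le\|Z\|_{L^2_y}\|\chi\|_{L^6_y}\|\psi\|_{L^3}.
\]
The first term cancels $\ang{\tilde\omega}$ up to a quadratic error:
\[
\ang{\tilde\omega}-2\Imag\ang{Z\phi\Theta,\psi\Theta}=\ang{\chi,\tilde\omega\chi}=O(\|\chi\|^2).
\]
Moreover, $\dot e\,\|\Theta\|^2-\dot e=O(\|\chi\|^2)$.

Put $\Xi=\nabla_y(\bar\phi\chi)$, so that $\|\Xi\|^2\les\D_B$. Using $\dot h=-\operatorname{div}(V*J)$ and integrating by parts in $y$, we conclude that
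\begin{equation}\label{bosonpart}
\begin{aligned}
\frac d{dt}\ang{B+\omega}={}&-\frac1M\sum_i\Real\ang{E(x_i)\Psi,p_i\Psi}\\
&+2\Real\int\big\langle\Xi,(V*J)(y)\Theta\big\rangle\,dy+O(\D+\hbar).
\end{aligned}
\end{equation}

\textbf{b. The fermionic terms.} Both $a$ and its Lipschitz constant in time grow at most linearly in $\zeta$. Hence $\ang{A}$ is Lipschitz in time, and by Fubini's theorem and dominated convergence
\[
\frac d{dt}\ang{A}=\int\p_ta\,m\,d\zeta+2\Real\ang{-\I H\Psi,A\Psi}
\]
for almost every $t$. Translation covariance of $\T$ gives $[\nabla_{x_i},A]=\Op(\bar q_i)$, and $A$ commutes with $\Delta_{y_j}$. Using the symmetry in the bosons and $N/M=1/\hbar$, we get
\[
2\Real\ang{-\I H\Psi,A\Psi}=\sum_i\Real\ang{p_i\Psi,\Op(\bar q_i)\Psi}+\sum_i\K_i^V(\Psi,\Psi).
\]
This identity is first checked for Schwartz functions, and it extends to $H^2\cap\Sigma$ by density.

Now insert $\Psi=\phi\Theta+\chi$. The operators $A$ and $U(x_i)$ do not act on $y$, so
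\[
\K_i^V(\phi\Theta,\phi\Theta)=\K_i^U(\phi\Theta,\phi\Theta)=\K_i^U(\Psi,\Psi)-\K_i^U(\chi,\chi).
\]
We apply Lemma \ref{comm}(i) to these two terms, part (ii) to $\K_i^V(\chi,\chi)$, and part (iii) to the cross terms. The result is
\begin{equation}\label{fermionpart}
\K_i^V(\Psi,\Psi)=\Real\ang{E(x_i)\Psi,A_i\Psi}-2\Real\int\big\langle\Xi,A_iV(x_i-y)\Theta\big\rangle\,dy+O(\D+\hbar).
\end{equation}

\textbf{c. The transport terms.} Combining \eqref{variance}, \eqref{Fformula}, \eqref{bosonpart} and \eqref{fermionpart}, we find
\[
\frac d{dt}\mathcal F=I_1+I_2+O(\D+\hbar),
\]
where
\begin{align*}
I_1&=\int\p_t\mathcal C\,m\,d\zeta+\frac1M\sum_i\Real\Big(\big\langle p_i\Psi,\Op(q_i-\bar q_i)\Psi\big\rangle+\big\langle E(x_i)\Psi,\Op(\xi_i-\bar\xi_i)\Psi\big\rangle\Big),\\
I_2&=2\Real\int\ang{\Xi,\Omega}\,dy,\qquad \Omega=\frac1M\sum_iA_iV(x_i-y)\Theta-(V*J)(y)\Theta .
\end{align*}
In $I_1$, replace $\T(p_i\Psi)$ by $\xi_i\T\Psi$ and $\T(E(x_i)\Psi)$ by $E(q_i)\T\Psi$. By Lemma \ref{husimi}(ii) and Lemma \ref{costlem}(i), the error is
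\[
O\Big(\frac{\hbar^{1/2}}M\sum_i\|(\zeta_i-b_i)\T\Psi\|\Big)=O\big((\hbar\D_F)^{1/2}\big).
\]
What remains is the integral against $m$ of the left side of Lemma \ref{costlem}(iii). Hence $I_1\le O(\D_F+\hbar)$.

\medskip
\textbf{d. The singular term.} Since $\|\Xi\|^2\les\D_B$, it suffices to prove $\|\Omega\|^2\les\D_F+\hbar$. Write $\Omega=\T^*(\Omega_1+\Omega_2)$, with
\begin{align*}
\Omega_1&=\Big(\frac1M\sum_i\bar\xi_iV(q_i-y)-V*J(y)\Big)\T\Theta,\\
\Omega_2&=\frac1M\sum_i\bar\xi_i\Big(\T\big(V(x_i-y)\Theta\big)-V(q_i-y)\T\Theta\Big).
\end{align*}
Lemma \ref{costlem}(iv) and $m_\Theta\le m$ give $\|\Omega_1\|^2\les\D_F$.

For $\Omega_2$, fix $\bq$ and $y$, and put $d_i=V(x_i-y)-V(q_i-y)$. We use $|\bar\xi_i|\le R$, Plancherel's theorem in $\xi$, and then Cauchy-Schwarz in $i$. This bounds the squared norm of $\Omega_2$ in the remaining variables by
\[
R^2\Big(\frac1M\sum_i\|d_iG_\bq\Theta\|\Big)^2\le\frac{R^2}{M^2}\sum_{i,l}\frac{|y-q_i|^2}{|y-q_l|^2}\,\|d_iG_\bq\Theta\|^2 .
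\]
Now apply \eqref{diffV}, integrate in $y$ with \eqref{riesz}, and integrate in $\bq$. We obtain
\[
\|\Omega_2\|^2\le\frac{R^2}{M^2}\sum_{i,l}\Big\langle\int\frac{|x_i-q_i|^2}{|x_i-q_l|}\,G_\bq(\bx)^2\,d\bq\Big\rangle
\le\frac{CR^2\hbar}{M^2}\sum_{i,l}\Big\langle\frac1{|x_i-x_l|+\hbar^{1/2}}\Big\rangle .
\]
In the last step, for $l\ne i$ the Gaussian integral factors, and $g^2*|\cdot|^{-1}\le C(|\cdot|+\hbar^{1/2})^{-1}$. For $l=i$ the integral equals $C\hbar^{1/2}$. Lemma \ref{transport}(ii) with $r=\hbar^{1/2}$, followed by \eqref{positions}, now yields
\[
\|\Omega_2\|^2\les\hbar+\hbar^{1/2}\big\langle W_2(\mu_\bx,\rho)\big\rangle\les\D_F+\hbar . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\Psi_0\in H^2$, Propositions \ref{coercive} and \ref{gronwall} give $\frac d{dt}\mathcal G\le C(1+T)^\kappa\mathcal G$ almost everywhere on $[0,T]$. Gronwall's inequality and Proposition \ref{coercive} then give the theorem at time $T$, after enlarging $C$ and $\kappa$.

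A general admissible state is a limit in $\Sigma$ of admissible states in $H^2$. For fixed $M$, $N$ and $t$, the flow is continuous on $\Sigma$, and $\D(t)$ is a bounded quadratic form on $\Sigma$. The estimate therefore passes to the limit. \qed

\section{Dispersive behavior}

In the first two subsections we assume the hypotheses of Theorem \ref{uniform}. Constants there depend only on $f_0,\phi_0,L$, and $\tau=1+t$.

\subsection{Decay estimates}

The next lemma is the many-body form of the pseudo-conformal law. This law is due to Ginibre and Velo \cite{GV} for the Hartree equation and to Illner and Rein \cite{IR} for the Vlasov-Poisson system. Its version for \eqref{VH} is proved in \cite{Cav}.

\begin{lem}\label{virial}
For all $t\ge0$ we have $\mathcal E\le C$ and
\begin{align}
\frac1M\sum_i\|(p_i-x_i/\tau)\Psi\|^2+\|(-\I\nabla_y-y/\tau)\Psi\|^2&\le C/\tau,\label{qdecay}\\
\iint|v-x/\tau|^2f\,dx\,dv+\|(-\I\nabla-y/\tau)\phi\|^2&\le C/\tau.\label{cdecay}
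\end{align}
\end{lem}

\begin{proof}
The bound \eqref{cdecay} follows from Theorem A, since the kinetic energies are bounded.

For \eqref{qdecay}, write \eqref{energy} as $\mathcal E=K+P$, where $P=\ang{V*\mu_\bx(y)}\ge0$. Let
\[
\mathcal M=\frac1{2M}\sum_i\|x_i\Psi\|^2+\frac12\|y\Psi\|^2 .
\]
Then $N\mathcal M'$ is the expectation of the generator of dilations of $\R^{3M+3N}$. The kinetic and potential parts of $H$ are homogeneous of degrees $-2$ and $-1$, so the virial identity reads $\mathcal M''=2K+P$. Consider
\begin{align*}
I(t)&=\mathcal M-\tau\mathcal M'+\tau^2\mathcal E\\
&=\frac1{2M}\sum_i\|(x_i-\tau p_i)\Psi\|^2+\frac12\|(y+\I\tau\nabla_y)\Psi\|^2+\tau^2P .
\end{align*}
It satisfies $I'=\tau P\le I/\tau$, and so $I(t)\le\tau I(0)$.

It remains to bound $I(0)$ and $\mathcal E$. By Lemma \ref{husimi}(i),
\[
\frac1M\sum_i\big(\|x_i\Psi_0\|^2+\|p_i\Psi_0\|^2\big)\le2\D_F(0)+2\int|w|^2f_0\,dw\le C .
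\]
Also $\|\nabla_y\Psi_0\|\le\|\nabla\phi_0\|+\D_B(0)^{1/2}$, and $P(0)\le C\|\nabla_y\Psi_0\|$ by Hardy's inequality. Together with $\|y\Psi_0\|\le L$, this completes the proof.
\end{proof}

Let $\bar\rho(t)$ be the image of $\rho(t)$ under $x\mapsto x/\tau$.

\begin{prop}\label{freeze}
For $t\ge T\ge1$,
\begin{equation}\label{cauchy}
W_1\big(n_1(t),n_1(T)\big)+W_1\big(\bar n_1(t),\bar n_1(T)\big)+W_1\big(\bar\rho(t),\bar\rho(T)\big)\le CT^{-1/2}.
\end{equation}
For every probability measure $\nu$ with finite first moment, $\ang{W_1(\mu_{\bx/\tau},\nu)}$ changes by at most $CT^{-1/2}$ between the times $T$ and $t$. Finally,
\begin{equation}\label{posmom}
W_1\big(n_1(t),n_2(t)\big)+W_1\big(\bar n_1(t),\bar n_2(t)\big)\le C\tau^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
The function $F(\bx)=W_1(\mu_\bx,\nu)$ is Lipschitz, with $|\nabla_{x_i}F|\le1/M$. By the continuity equation and \eqref{qdecay},
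\[
\Big|\frac d{dt}\ang{F(\bx/\tau)}\Big|=\frac1\tau\Big|\sum_i\Real\big\langle(\nabla_{x_i}F)(\bx/\tau)\Psi,(p_i-x_i/\tau)\Psi\big\rangle\Big|\le C\tau^{-3/2}.
\]
Integration in time proves the second claim. The same computation with a $1$-Lipschitz function of $y/\tau$ or of $x/\tau$, using \eqref{qdecay} and \eqref{cdecay}, proves \eqref{cauchy} by Kantorovich duality.

For \eqref{posmom}, apply Lemma \ref{husimi} to the single variable $y/\tau$, with Planck's constant $1/\tau$. The corresponding momentum is $-\I\nabla_y$. By part (i), the two marginals of the Husimi density lie within $C\tau^{-1/2}$ of $n_1$ and $n_2$. By part (ii) and \eqref{qdecay}, the mean of $|q-\xi|$ under this density is at most $C\tau^{-1/2}$. The argument for $\phi$ is identical.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

Fix $T\ge1$ and put $\delta_T=e^{C(1+T)^\kappa}\eps$, with $C$ as in Theorem \ref{main}.

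\medskip
\emph{(i) Times $t\le T$.} The map $\mathsf r_t$ is $1$-Lipschitz, so the first term of $d(t)$ is at most $\D_F^{1/2}$. Let $Y$ be either $y/\tau$ or $-\I\nabla_y$. By Lemma \ref{virial} and conservation of energy, $\|Y\Psi\|+\|Y\phi\|\le C$. If $F$ is $1$-Lipschitz and $F(0)=0$, then
\[
\ang{F(Y)}-\ang{\phi,F(Y)\phi}=\Real\big\langle\chi,F(Y)(\Psi+\phi\Theta)\big\rangle-\|\chi\|^2\ang{\phi,F(Y)\phi},
\]
which is at most $C\|\chi\|$ in absolute value. Theorem \ref{main} therefore gives $d(t)\le C\delta_T^{1/2}$.

\medskip
\emph{(ii) Times $t\ge T$.} By \eqref{cauchy}, \eqref{posmom} and the previous step, the two bosonic terms of $d(t)$ are at most $C(\delta_T^{1/2}+T^{-1/2})$. For the fermions, we move both measures onto the diagonal of $\R^3\times\R^3$:
\[
W_1\big(\mathsf r_{t\#}\mu_\zeta,\mathsf r_{t\#}f\big)\le\sqrt2\,W_1\big(\mu_{\bq/\tau},\bar\rho(t)\big)+\frac1M\sum_i\Big|\xi_i-\frac{q_i}\tau\Big|+\iint\Big|v-\frac x\tau\Big|f\,dx\,dv .
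\]
Integrate against $m(t)$. By Lemmas \ref{husimi} and \ref{virial}, the result is at most
\[
\sqrt2\,\big\langle W_1\big(\mu_{\bx/\tau},\bar\rho(t)\big)\big\rangle+C\big(\hbar^{1/2}+T^{-1/2}\big).
\]
By Proposition \ref{freeze}, the expectation differs from its value at time $T$ by at most $CT^{-1/2}$. That value is at most $C\delta_T^{1/2}$, by \eqref{positions} and Theorem \ref{main}.

\medskip
We have shown that $\sup_td(t)\le C(\delta_T^{1/2}+T^{-1/2})$ for every $T\ge1$. For small $\eps$, choose $T$ so that $\delta_T=\eps^{1/2}$. Then $1+T$ is comparable to $(\ln(1/\eps))^{1/\kappa}$, and the theorem follows. For the remaining $\eps\le\frac12$, take $T=1$. \qed

\subsection{Proof of Corollary \ref{slater}}

Clearly $\D_B(0)=0$. To estimate $\D_F(0)$, let $\mathbb E$ denote the mean with respect to $m(0)$.

The transform $\T$ is a tensor power of a one-particle isometry. Hence $m(0)$ is the squared modulus of a Slater determinant of $M$ orthonormal functions on $\R^6$. If $\Pi$ is the kernel of the projection onto their span, the one- and two-point densities are $\Pi(\zeta_1,\zeta_1)=Mm^{(1)}(0,\zeta_1)$ and
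\[
\Pi(\zeta_1,\zeta_1)\Pi(\zeta_2,\zeta_2)-|\Pi(\zeta_1,\zeta_2)|^2 .
\]
It follows that, for every Borel set $S$, the variance of $\mu_\zeta(S)$ is at most $m^{(1)}(0,S)/M$.

Let $\theta$ be the optimal transport map from $m^{(1)}(0)$ to $f_0$, and put $\nu=\theta_\#\mu_\zeta$. Then
\[
\mathbb E\,W_2(\mu_\zeta,\nu)^2\le W_2\big(m^{(1)}(0),f_0\big)^2 .
\]
The measure $\nu$ is almost surely supported in a fixed cube containing the support of $f_0$. The variable $\nu(S)$ has mean $f_0(S)$ and variance at most $f_0(S)/M$.

We use the following bound from \cite{DSS}, in the form given in \cite{FG}. For two probability measures on a cube,
\[
W_2(\nu,f_0)^2\le C\sum_{n\ge1}4^{-n}\sum_{S\in\mathcal P_n}|\nu(S)-f_0(S)|,
\]
where $\mathcal P_n$ is the partition into $2^{6n}$ equal subcubes and $C$ depends on the cube. By Cauchy-Schwarz, the inner sum has mean at most $\min(2,2^{3n}M^{-1/2})$. Splitting the series at $2^n=M^{1/6}$ gives $\mathbb E\,W_2(\nu,f_0)^2\le CM^{-1/3}$. Thus $\D(0)\le C\delta$, and Theorem \ref{main} gives $\D(t)\le e^{C(1+t)^\kappa}\delta$.

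It remains to pass to the one-particle quantities. The measure $m^{(1)}(t)$ is the mean of $\mu_\zeta$ under $m(t)$, so convexity gives $W_2(m^{(1)}(t),f(t))^2\le\D_F(t)$. For the bosons, put $\mathsf P=|\phi\rangle\langle\phi|$ and $\mathsf Q=1-\mathsf P$. Then
\[
\Gamma-\mathsf P=-\|\chi\|^2\mathsf P+\mathsf P\Gamma\mathsf Q+\mathsf Q\Gamma\mathsf P+\mathsf Q\Gamma\mathsf Q .
\]
The operator $(1-\Delta)^{1/2}\mathsf Q\Gamma^{1/2}$ has Hilbert-Schmidt norm $\D_B^{1/2}$, and $(1-\Delta)^{1/2}\mathsf P\Gamma^{1/2}$ has Hilbert-Schmidt norm at most $\|\phi\|_{H^1}\le C$. The trace norm in the corollary is therefore at most $C(\D_B^{1/2}+\D_B)$. Since $\delta\le1$, the corollary follows. \qed

\end{document}
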